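# An elementary proof of the level theorem for arithmetic subgroups of $\mathrm{SL}_n(\mathbb Z)$ and $\mathrm{Sp}_n(\mathbb Z)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detinko, Flannery and Hulpke showed how to determine the level of an arithmetic subgroup of $\mathrm{SL}_n(\mathbb Z)$ or $\mathrm{Sp}_n(\mathbb Z)$, $n>2$, from the indices of a few congruence images. Their proof uses Aschbacher's theorem, minimal degrees of projective representations, tables of maximal subgroups, theorems on Frattini extensions, and computer calculations. We prove the full theorem with none of these. The main step is a short lemma on affine groups that occur as sections of linear groups.

## 1. Introduction

Let $G=\mathrm{SL}_n$, or $G=\mathrm{Sp}_n$ with $n$ even. Unless stated otherwise, $n\ge3$. Put $\Gamma=G(\mathbb Z)$, and let $\Gamma(m)$ be the kernel of reduction modulo $m$.

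By the congruence subgroup property [1], a subgroup $H$ of finite index in $\Gamma$ contains some $\Gamma(m)$. Its *level* is the positive integer $M$ such that $\Gamma(m)\le H$ if and only if $M\mid m$.

For any $H\le\Gamma$, put
$$\delta(m)=|\Gamma:H\Gamma(m)|,\qquad \Pi=\{p\text{ prime}:\delta(p)>1\}.$$
When $\Pi$ is finite, let $q_0$ be the product of its odd members, and put
$$\widetilde\Pi=\begin{cases}\Pi\cup\{2\}&\text{if } n\le4\text{ and }\delta(4q_0)>\delta(q_0),\\ \Pi&\text{otherwise.}\end{cases}$$

The procedure `LevelMaxPCS` of [2] takes $H$ and a finite set $\Omega$ of primes. For each $p\in\Omega$, let $z_p$ be the product of the other members of $\Omega$. Starting from $a_p=1$, the procedure increases $a_p$ by one as long as $\delta(p^{a_p+1}z_p)>\delta(p^{a_p}z_p)$. It returns $\prod_{p\in\Omega}p^{a_p}$.

**Theorem** (Detinko–Flannery–Hulpke [2, Theorems 2.18, 2.22, 3.12]).

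1. *If $H\le\Gamma$ has finite index and level $M$, then the set of primes dividing $M$ is $\widetilde\Pi$.*
2. *For such $H$, `LevelMaxPCS` with $\Omega=\widetilde\Pi$ terminates and returns $M$.*
3. *Both statements hold for a finitely generated Zariski dense $H\le\Gamma$, with $M$ the level of the smallest finite-index subgroup of $\Gamma$ containing $H$.*

### Previous work

The only proof of the theorem that I know is the one in [2]. Its extension to $S$-integral groups [3] carries that proof over. There are two difficult ingredients.

The first is that, with small exceptions, the simple quotient of $G(\mathbb F_p)$ is not a section (a quotient of a subgroup) of $G(\mathbb F_q)$ for $q\ne p$. In [2] this follows from a lemma of Holt based on Aschbacher's theorem, the Landazuri–Seitz bounds [8], the minimal degrees in defining characteristic, and the maximal subgroups of $\mathrm{PSp}_4(q)$. General results relating simple sections to projective representations are due to Feit–Tits [4] and Kleidman–Liebeck [7].

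The second is that, with small exceptions, no proper subgroup of $G(\mathbb Z/p^2)$ maps onto $G(\mathbb F_p)$. For $p\ge5$ this is due to Serre [13]. Weigel [15] and Vasiu [14] treat general semisimple groups, including small primes. The paper [2] combines published results with GAP calculations. The elementary symplectic proof of Landesman–Swaminathan–Tao–Xu [9] uses induction on the rank and Magma calculations.

### What is new

The theorem is not new; the contribution is a simpler proof.

* The result on sections is reduced to a bound for one metabelian subgroup (Lemma 2). Its proof uses only basic representation theory of $p$-groups.
* A single index test (Proposition A) gives the passage from surjectivity to $p\nmid M$, the parity test, and the correctness of the algorithm. In [2] these have separate proofs, involving subdirect products and the normal subgroups of $G(\mathbb Z/p^a)$.
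* Lifting from $p$ to $p^2$ is done by hand, without induction on $n$, by reading a few matrix entries.

An appendix, not needed for the Theorem, recovers the supplement theorem [2, Theorem 2.5] without a computer.

Several devices are borrowed. Taking $p$-th powers to climb the congruence filtration is Serre's method [13], also used in [2, Lemma 2.7]. Zywina [16, §7] has a prime-by-prime level test in degree 2. Passing to a minimal preimage is as in [4], using characters of a unipotent subgroup is as in [8], and the symplectic dichotomy in Lemma 2 is in the style of Hall–Higman [5]. Testing relations on lifts of commuting unipotent matrices is a standard way to prove non-splitting; see [11, 12].

### Standard facts

Besides the congruence subgroup property, part 3 needs strong approximation, which supplies the overgroup in its statement. Otherwise we use only textbook material, including the following (see [6] for the finite group theory).

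* The maps $\Gamma\to G(\mathbb Z/m)$ are onto, and $\Gamma(m)\Gamma(m')=\Gamma(\gcd(m,m'))$.
* Let $\mathfrak g=\mathfrak{sl}_n(\mathbb F_p)$ or $\mathfrak{sp}_n(\mathbb F_p)$. For $i\ge1$, the map $1+p^ix\mapsto x$ identifies the kernel of $G(\mathbb Z/p^{i+1})\to G(\mathbb Z/p^i)$ with the additive group $\mathfrak g$.
* $G(\mathbb F_p)$ is generated by transvections. For $n\ge3$ its proper normal subgroups consist of scalars, except for $\mathrm{Sp}_4(\mathbb F_2)$.
* Over an algebraically closed field of characteristic different from $p$, every irreducible representation of a finite $p$-group is induced from a linear character of a subgroup.

## 2. Reduction to three propositions

Write $v_p$ for the $p$-adic valuation.

**Proposition A.** *Let $H\le\Gamma$ have finite index and level $M$. Let $p$ be a prime, and let $z\ge1$ be prime to $p$ and divisible by all other primes dividing $M$. If $0\le a<b$ and $b\ge2$, then*
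$$v_p(M)\le a\iff\delta(p^bz)=\delta(p^az).$$

**Proposition B.** *Suppose that $p$ is odd or $n\ge5$. If $H\le\Gamma$ maps onto $G(\mathbb F_p)$, then so does $H\cap\Gamma(q)$, for every prime $q\ne p$.*

**Proposition C.** *Let $n\ge2$, and suppose that $(G,p)$ is none of $(\mathrm{SL}_2,2)$, $(\mathrm{SL}_2,3)$, $(\mathrm{SL}_3,2)$, $(\mathrm{SL}_4,2)$. Then no proper subgroup of $G(\mathbb Z/p^2)$ maps onto $G(\mathbb F_p)$.*

Note that for $m\mid m'$,
$$\delta(m')=\delta(m)\iff\Gamma(m)\le H\Gamma(m').\tag{1}$$

**Proof of the Theorem.** *Part 1.* If $p\nmid M$, then $H\Gamma(p)\ge\Gamma(M)\Gamma(p)=\Gamma$, so $p\notin\Pi$.

Conversely, let $p\notin\Pi$, with $p$ odd or $n\ge5$. Let $z$ be the product of the primes other than $p$ that divide $M$. Applying Proposition B once for each of them shows that $H_1=H\cap\Gamma(z)$ maps onto $G(\mathbb F_p)$. By Proposition C, $\Gamma=H_1\Gamma(p^2)$, and hence $\Gamma(z)=H_1\Gamma(p^2z)$. So $\delta(p^2z)=\delta(z)$, and Proposition A with $(a,b)=(0,2)$ gives $p\nmid M$.

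In particular, $q_0$ is the product of the odd primes dividing $M$. Proposition A with $p=2$, $z=q_0$ and $(a,b)=(0,2)$ now says that $M$ is even exactly when $\delta(4q_0)>\delta(q_0)$. This proves part 1.

*Part 2.* By Proposition A with $(a,b)=(a_p,a_p+1)$, the procedure increases $a_p$ exactly when $a_p<v_p(M)$. It starts from $a_p=1\le v_p(M)$, so it stops at $a_p=v_p(M)$.

*Part 3.* Strong approximation [10, Window 9] says that the closure of $H$ in $G(\widehat{\mathbb Z})$ is open. That is, there is $l$ with $\Gamma(l)\le H\Gamma(m)$ for all $m$. Then $C=H\Gamma(l)$ is the smallest finite-index subgroup containing $H$, and $C\Gamma(m)=H\Gamma(m)$ for all $m$. So $C$ and $H$ have the same function $\delta$. Apply parts 1 and 2 to $C$. ∎

## 3. The index test

Call an element of $\mathfrak g$ of rank one a *root element*. For $\mathrm{SL}_n$ these are the maps $u\mapsto\phi(u)v$, with $\phi$ and $v$ nonzero and $\phi(v)=0$. For $\mathrm{Sp}_n$, the space $\mathfrak g$ consists of those $w$ for which $\langle wu,v\rangle$ is symmetric in $u,v$, and the root elements are the nonzero multiples of
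$$e_v:u\mapsto\langle u,v\rangle v\qquad(v\ne0).$$

In both cases root elements have square zero, and $G(\mathbb F_p)$ permutes the lines they span transitively. They also span $\mathfrak g$, in every characteristic. For $\mathrm{SL}_n$, take the matrix units $E_{ij}$ and the matrices $E_{ii}-E_{jj}-E_{ij}+E_{ji}$, for $i\ne j$. For $\mathrm{Sp}_n$, take $e_v$ with $v$ a basis vector or a sum of two distinct basis vectors.

Let $K_i$ be the kernel of reduction modulo $p^i$ on $G(\mathbb Z/p^k)$.

**Lemma 1.** *Let $n\ge2$, $L\le G(\mathbb Z/p^k)$ and $1\le i<k$. If $K_i\le LK_{i+1}$, then $K_i\le L$.*

*Proof.* This is trivial if $i=k-1$, so let $i\le k-2$. For each root element $e$, the group $L$ contains some $1+p^ix$ with $x\equiv e\pmod p$. Since $x^2\equiv0\pmod p$ and $2i+1\ge i+2$,
$$(1+p^ix)^p\equiv1+p^{i+1}e\pmod{p^{i+2}}.$$
Root elements span $\mathfrak g$, so $K_{i+1}\le LK_{i+2}$. By downward induction $K_{i+1}\le L$, and hence $K_i\le L$. ∎

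**Proof of Proposition A.** If $v_p(M)\le a$, then $\gcd(M,p^bz)$ divides $p^az$. Hence $\Gamma(p^az)\le\Gamma(M)\Gamma(p^bz)\le H\Gamma(p^bz)$, and (1) applies.

Conversely, suppose that $\Gamma(p^az)\le H\Gamma(p^bz)$. Choose $k\ge b$ with $M\mid p^kz^k$. Let $\overline H$ be the image of $H$ in $G(\mathbb Z/p^k)\times G(\mathbb Z/z^k)$, and put $L=\{g:(g,1)\in\overline H\}$.

Let $u\in K_a$ have $p$-power order. By hypothesis, some $h\in\overline H$ satisfies $h\equiv u\pmod{p^b}$ and $h\equiv1\pmod z$. The $p$-part of $h$ satisfies the same congruences. Its second component is trivial, because the kernel of $G(\mathbb Z/z^k)\to G(\mathbb Z/z)$ has order prime to $p$. Thus $u\in LK_b$.

The group $K_a$ is generated by its elements of $p$-power order. (For $a=0$, use that $K_1$ is a $p$-group and that transvections generate $G(\mathbb F_p)$.) So $K_a\le LK_b$. Lemma 1 with $i=b-1$ gives $K_b\le L$, and therefore $K_a\le L$. This means that $\Gamma(p^az^k)\le H$, so $v_p(M)\le a$. ∎

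## 4. Separating the primes

**Lemma 2.** *Let $A$ be a finite field of characteristic $p$, and let $\lambda\in A^\times$ have order $r$. Suppose that the affine group $A\rtimes\langle\lambda\rangle$ is a section of $\mathrm{GL}_n(\mathbb F_q)$, for a prime $q\ne p$. Then there are positive integers $m,k,d$, with $d$ a power of $p$ (possibly $1$), such that*
$$r\mid mk,\qquad md\le n,\qquad k\le\tfrac32d.$$
*In particular, $r\le\frac32n$.*

*Proof.* Take a subgroup of $\mathrm{GL}_n(\mathbb F_q)$ mapping onto $A\rtimes\langle\lambda\rangle$. By the Frattini argument, a Sylow $p$-subgroup of the preimage of $A$ is normalized by an element $c$ that acts on $A$ as $\lambda$. Replacing $c$ by its $p'$-part, we may assume that its order is prime to $p$.

In that Sylow subgroup, let $P$ be a minimal $c$-invariant subgroup mapping onto $A$. By Maschke's theorem, the kernel of $P/\Phi(P)\to A$ has a $c$-invariant complement. Minimality then gives $P/\Phi(P)\cong A$.

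Work over $F=\overline{\mathbb F}_q$, with $\mu_p\le F^\times$ the group of $p$-th roots of unity. The group
$$P^*=\mathrm{Hom}(P,\mu_p)=\mathrm{Hom}(A,\mu_p)$$
is a one-dimensional vector space over $A$, on which $c$ acts as $\lambda$.

Let $\rho$ be a nontrivial irreducible constituent of $P$ on $F^n$. Let $d$ be its degree, a power of $p$, and let $m$ be the number of its inequivalent $\langle c\rangle$-conjugates. They all occur in $F^n$, so $md\le n$. Put $\nu=\lambda^m$, and let $k$ be the order of $\nu$. Then $r\mid mk$, and it remains to bound $k$.

If $d=1$, some power of the character $\rho$ has order $p$. This is a nonzero vector of $P^*$ fixed by $\nu$, so $k=1$.

Let $d>1$. Then $\rho$ is induced from a subgroup of index $p$, necessarily normal. So the group
$$X=\{\chi\in P^*:\rho\otimes\chi\cong\rho\}$$
is nontrivial. For $\chi\in X$, choose $T_\chi\in\mathrm{GL}_d(F)$ with
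$$\rho(g)T_\chi\rho(g)^{-1}=\chi(g)T_\chi\qquad(g\in P).$$
The $T_\chi$ are eigenvectors for distinct characters, so they are linearly independent. By Schur's lemma each is unique up to a scalar. Hence $T_\chi^p$ is scalar, and the commutator $\omega(\chi,\psi)=[T_\chi,T_\psi]$ is a bilinear form $X\times X\to\mu_p$.

There is a matrix $t$ with $t\rho(g)t^{-1}=\rho(c^mgc^{-m})$ for all $g\in P$. Conjugating the $T_\chi$ by $t$ shows that $\nu$ preserves $X$ and $\omega$. Let $Y\subseteq X$ be a line over the field $\mathbb F_p(\nu)$. Since $\nu$ acts irreducibly on $Y$, the form $\omega|_Y$ is either trivial or nondegenerate.

* If it is trivial, the $T_\chi$ with $\chi\in Y$ commute and can be diagonalized simultaneously. They are linearly independent, so $k<|Y|\le d$.
* If it is nondegenerate, the eigenvalues of $\nu$ on the $\mathbb F_p$-space $Y$ are closed under inversion. So $\nu\mapsto\nu^{-1}$ defines an automorphism of $\mathbb F_p(\nu)$ of order at most two. Thus $\nu^2=1$ or $\nu^{-1}=\nu^{\sqrt{|Y|}}$. Linear independence gives $|Y|\le d^2$, so $k\le d+1$.

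In both cases $k\le\frac32d$. ∎

**Proof of Proposition B.** The image $N$ of $H\cap\Gamma(q)$ in $G(\mathbb F_p)$ is normal, and $G(\mathbb F_p)/N$ is a quotient of $H/(H\cap\Gamma(q))\le G(\mathbb F_q)$. Suppose that $N$ is proper. Then it consists of scalars, so
$$S=G(\mathbb F_p)/\{\text{scalars}\}$$
is a section of $G(\mathbb F_q)$.

We find an affine section of $S$. Below, $\zeta$ is a generator of $A^\times$.

* For $G=\mathrm{SL}_n$, write $\mathbb F_p^n=A\oplus\mathbb F_p$ with $A=\mathbb F_{p^{n-1}}$. Put $\tau=\mathrm{diag}(\zeta,\mathrm N(\zeta)^{-1})$ and $\lambda=\zeta\,\mathrm N(\zeta)$, where $\mathrm N$ is the norm to $\mathbb F_p$.
* For $G=\mathrm{Sp}_{2s}$, write $\mathbb F_p^n=A\oplus A$ with $A=\mathbb F_{p^s}$ and symplectic form $\mathrm{Tr}\circ\det$. Put $\tau=\mathrm{diag}(\zeta,\zeta^{-1})$ and $\lambda=\zeta^2$.

In both cases $\tau$ acts on the matrices $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, $a\in A$, by $a\mapsto\lambda a$. The group generated by $\tau$ and these matrices maps onto $A\rtimes\langle\lambda\rangle$, and its scalars lie in the kernel. So $A\rtimes\langle\lambda\rangle$ is a section of $S$, and Lemma 2 applies to the order $r$ of $\lambda$.

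For $\mathrm{SL}_n$ we have $\lambda^{p-1}=\zeta^{p-1}$, so $r\ge1+p+\dots+p^{n-2}$. This exceeds $\frac32n$ if $n\ge4$, or if $n=3$ and $p\ge5$. If $n=p=3$, then $\lambda=\zeta^5$ has order $8>\frac92$. Each case contradicts Lemma 2.

For $\mathrm{Sp}_{2s}$ we have $r=(p^s-1)/\gcd(2,p-1)$. This exceeds $3s$ unless $p^s\in\{4,8,9\}$. The value $4$ is excluded by hypothesis.

If $p^s=8$, then $r=7$ and $n=6$. In Lemma 2 we have $m\le6$ and $d\le4$, so $k\le6$. Hence $7\nmid mk$, a contradiction.

If $p^s=9$, then $S=\mathrm{PSp}_4(\mathbb F_3)$ has nonabelian Sylow $3$-subgroups. Those of $\mathrm{Sp}_4(\mathbb F_q)$ are abelian: the subgroup $\mathrm{SL}_2(\mathbb F_q)^2$ has index $q^2(q^2+1)$, which is prime to $3$, and $\mathrm{SL}_2(\mathbb F_q)$ has cyclic Sylow $3$-subgroups. This is again a contradiction. ∎

## 5. Lifting from $p$ to $p^2$

**Proof of Proposition C.** Suppose that a proper subgroup $L$ of $G(\mathbb Z/p^2)$ maps onto $G(\mathbb F_p)$. Then
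$$V=\{w\in\mathfrak g:1+pw\in L\}$$
is a proper $G(\mathbb F_p)$-invariant subspace of $\mathfrak g$. So **$V$ contains no root element**.

In the symplectic case with $n\ge4$, order the standard basis so that $\langle b_1,b_2\rangle=\langle b_4,b_3\rangle=1$. Then $e=E_{12}$ is a root element in all cases. Choose a lift $h=1+e+px\in L$, where $x$ is a matrix over $\mathbb F_p$.

**Step 1: the $p$-th power of $h$.** Modulo $p^2$,
$$(e+px)^2=p(ex+xe),\qquad(e+px)^3=p\,exe,\qquad(e+px)^4=0.$$
Expanding $h^p$ therefore shows that $V$ contains
$$e\quad(p\ge5),\qquad e+exe\quad(p=3),\qquad e+ex+xe\quad(p=2).\tag{2}$$
This settles $p\ge5$. From now on $p\le3$, and so $n\ge3$.

**Step 2: the shape of $V$.** We claim that every $w\in V$ is scalar, unless $G=\mathrm{Sp}_n$ and $p=2$. In that case we claim that $\langle wv,v\rangle=0$ for all $v$.

For a root element $f$, the space $V$ is stable under
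$$D_f(w)=(1+f)w(1-f)-w=fw-wf-fwf.$$
If $f,g$ are root elements with $fg=gf=0$, then $D_fD_g(w)=-(fwg+gwf)$.

*Let $G=\mathrm{SL}_n$.* Taking $f=E_{ij}$ and $g=E_{ik}$, with $i,j,k$ distinct, gives $w_{ji}E_{ik}+w_{ki}E_{ij}\in V$. This matrix has rank at most one, so it is zero. Hence $w$ is diagonal. Then $D_{E_{ij}}(w)=(w_{jj}-w_{ii})E_{ij}$ must vanish, so $w$ is scalar.

*Let $G=\mathrm{Sp}_n$ and $p=3$.* Here $D_{e_v}^2(w)=-2\langle wv,v\rangle e_v$, so $\langle wv,v\rangle=0$ for all $v$. Polarizing gives $w=0$.

*Let $G=\mathrm{Sp}_n$ and $p=2$.* Suppose that $\langle wv,v\rangle=1$. Then $D_{e_v}(w)=e_{v+wv}+e_{wv}$. By Witt's theorem, $e_u+e_{u'}\in V$ whenever $\langle u,u'\rangle=1$. Any two nonzero vectors are both non-orthogonal to some third vector, so all $e_u$ with $u\ne0$ are congruent modulo $V$. The entries of $e_u$ are quadratic in $u$, so the $e_u$ sum to zero over the seven nonzero vectors of a $3$-dimensional subspace. Thus $e_u=7e_u\in V$, a contradiction.

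This proves the claim. In particular $w_{12}=0$ for all $w\in V$, so (2) gives
$$x_{21}\ne0\quad(p=3),\qquad x_{11}+x_{22}\ne0\quad(p=2).\tag{3}$$

**Step 3: commutators contradict (3).** Let $f,g$ be integer matrices with $fg=gf=0$, and let $1+f+px_f$ and $1+g+px_g$ lie in $L$. These elements commute modulo $p$. Comparing their two products gives
$$x_fg-gx_f+fx_g-x_gf=w(1+f+g)\quad\text{for some }w\in V.\tag{4}$$
Put $e'=E_{13}$ for $\mathrm{SL}_n$, and $e'=E_{13}+E_{42}$ for $\mathrm{Sp}_n$. Then $1+e'\in G(\mathbb Z)$ and $ee'=e'e=e'^2=0$. Choose a lift $1+e'+py\in L$.

*Let $p=3$.* Take $(f,g)=(e,e')$. Since $w$ is scalar, the $(2,3)$ entry of (4) reads $x_{21}=0$. This contradicts (3).

*Let $p=2$ and $G=\mathrm{SL}_n$, so $n\ge5$.* Choose also a lift $1+E_{42}+2y'\in L$, and a lift of $1+E_{43}$. For each pair in the table, the $(5,5)$ entry of (4) shows that the scalar $w$ is zero. The indicated entry then gives the equation shown.

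| $(f,g)$ | entry of (4) | equation |
|---|---|---|
| $(E_{12},E_{13})$ | $(1,3)$ | $x_{11}+x_{33}+y_{23}=0$ |
| $(E_{12},E_{42})$ | $(4,2)$ | $x_{22}+x_{44}+y'_{41}=0$ |
| $(E_{12},E_{43})$ | $(4,3)$ | $x_{33}+x_{44}=0$ |
| $(E_{13},E_{42})$ | $(4,3)$ | $y_{23}+y'_{41}=0$ |

The sum of the four equations is $x_{11}+x_{22}=0$, contradicting (3).

*Let $p=2$ and $G=\mathrm{Sp}_n$.* For $(f,g)=(e,e')$, equation (4) gives
$$w=(xe'+e'x+ey+ye)(1+e+e').$$
By Step 2, $w_{43}=\langle wb_3,b_3\rangle=0$. This reads
$$x_{41}+x_{23}+x_{21}=0.$$
Since $h$ is symplectic modulo $4$, we have $\langle hb_1,hb_3\rangle=0$ and $\langle hb_1,hb_2\rangle=1$. These read
$$x_{41}+x_{23}=0,\qquad x_{21}+x_{11}+x_{22}=0.$$
The sum of the three equations is $x_{11}+x_{22}=0$, contradicting (3). ∎

This completes the proof of the Theorem.

## Appendix. The supplement theorem

**Corollary** ([2, Theorem 2.5]). *Let $n,k\ge2$. Some proper subgroup of $G(\mathbb Z/p^k)$ maps onto $G(\mathbb Z/p^{k-1})$ if and only if $G(\mathbb Z/p^k)$ is one of*
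$$\mathrm{SL}_2(\mathbb Z/4),\quad\mathrm{SL}_2(\mathbb Z/9),\quad\mathrm{SL}_3(\mathbb Z/4),\quad\mathrm{SL}_4(\mathbb Z/4).$$

*Proof.* For $k\ge3$ there is no such subgroup, by Lemma 1 with $i=k-2$. For $k=2$, Proposition C leaves only the four listed groups. We construct a subgroup in each.

*Let $n=2$.* The group $\mathrm{SL}_2(\mathbb F_p)$ has a normal Sylow $\ell$-subgroup, where $\{p,\ell\}=\{2,3\}$. Let $Q$ be a Sylow $\ell$-subgroup of $\mathrm{SL}_2(\mathbb Z/p^2)$. By the Frattini argument, its normalizer maps onto $\mathrm{SL}_2(\mathbb F_p)$. If $Q$ were normal, it would centralize $K_1$. Its image modulo $p$ would then commute with $E_{12}$ and $E_{21}$ and so consist of scalars, which is false. Hence the normalizer is proper.

*Let $n=3$ or $4$.* The root lattice $\Lambda=D_n$ has isometry group of order $48$ or $1152$, respectively. Suppose that an isometry $g$ is trivial on $\Lambda/2\Lambda$. Roots have squared length $2$, and nonzero vectors of $2\Lambda$ have squared length at least $8$. So $g\alpha=\pm\alpha$ for every root $\alpha$. The root system is irreducible, so $g=\pm1$.

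Thus the extension
$$\mathrm{GL}_n(\mathbb Z/4)/\{\pm1\}\longrightarrow\mathrm{SL}_n(\mathbb F_2)$$
splits over a subgroup of order $24$ or $576$, whose index is $7$ or $35$. Its kernel is an abelian $2$-group. By Gaschütz's theorem [6, I.17.4], an extension with such a kernel splits if it splits over a subgroup of odd index.

So $\mathrm{GL}_n(\mathbb Z/4)$ has a subgroup of order $2|\mathrm{SL}_n(\mathbb F_2)|$ mapping onto the perfect group $\mathrm{SL}_n(\mathbb F_2)$. Its derived group is the required proper subgroup of $\mathrm{SL}_n(\mathbb Z/4)$. ∎
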